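\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\setkomafont{sectioning}{\rmfamily\bfseries}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ID}{\mathbb D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\Dif}{\mathrm D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Wr}{\operatorname{Wr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spr}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
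\newtheorem{assumption}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Morse index and stability of equilibria for the $N$--vortex problem in a general bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equilibria of $N$ point vortices in a bounded planar domain $\Omega$ are the critical points of the Kirchhoff--Routh function $H_\Omega$. We determine the asymptotic Morse index of all of them when $\Omega$ is simply connected and the vorticities have comparable moduli and arbitrary signs: the Hessian has $N+o(N)$ negative and $N-o(N)$ positive eigenvalues. Neither symmetry nor nondegeneracy is assumed.

In a domain of any connectivity there are at least $cN$ positive eigenvalues for large $N$, so only boundedly many such vortices can rest at an extremum of the energy. For convex domains we find this bound up to absolute constants. It is the ratio of the diameter to the inradius. We also prove that equilibria of many vortices of one sign, and long symmetric rows of counterrotating vortices, are linearly unstable.
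\end{abstract}

\tableofcontents

\section{Introduction}
Point vortices $z_j=x_j+iy_j$ with vorticities $\Gamma_j\ne0$ in a bounded domain $\Omega\subset\IC$ move according to
\begin{equation}\label{system}
\Gamma_j\frac{\dif x_j}{\dif t}=\frac{\partial H_\Omega}{\partial y_j},\qquad
\Gamma_j\frac{\dif y_j}{\dif t}=-\frac{\partial H_\Omega}{\partial x_j},\qquad j=1,\dots,N.
\end{equation}
The energy is the Kirchhoff--Routh function
\[
H_\Omega(z)=\sum_{j=1}^N\Gamma_j^2h(z_j)+\sum_{i\ne j}\Gamma_i\Gamma_jG(z_i,z_j),
\]
defined on the space $\CF_N\Omega$ of $N$--tuples of distinct points of $\Omega$. Here $G(x,y)=g(x,y)-\frac1{2\pi}\ln|x-y|$ is the Dirichlet Green's function and $h(x)=g(x,x)$ is the Robin function.

For general domains most of the literature deals with the existence of equilibria. Any number of identical vortices can be put in equilibrium if $\Omega$ has a hole \cite{dkm}. For $\Gamma_j=(-1)^j$, Bartsch, Pistoia and Weth \cite{bpw} found equilibria for $N=3,4$ in every domain, see also \cite{bp}. In an axially symmetric domain they found a row of $N$ vortices for every $N$, by maximising $H_\Omega$ along the axis. Kuhl \cite{kuhl} treated all $N$ in all domains under conditions on the vorticities. On the other hand, two or more vortices of one sign have no equilibrium in a convex domain \cite{gt}, nor in a larger class of domains \cite{bt}.

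Kuhl singles out the Morse index and the stability of equilibria as an open problem. He expects his own solutions to be unstable, with indices $N+2$ and $N$, if they are nondegenerate. Nondegeneracy is known for generic domains \cite{bmp}. The only general information on the index that we know of is due to Flucher and Gustafsson \cite{fg}, see also \cite{fw}: the function $-H_\Omega$ is strictly plurisubharmonic, so the index lies between $N$ and $2N$. Hence there are no local minima, and Kelvin's energy criterion for stability can hold only at a local maximum. Such maxima are the starting point of the nonlinear stability theory for Euler flows with concentrated vorticity \cite{wang}. Miller \cite{miller} obtained stable configurations by adding weak vortices near the boundary. For relative equilibria in the whole plane, the relation between index and stability is studied in \cite{roberts}.

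Our aim is to describe the Hessian at \emph{every} equilibrium, however it was obtained. All domains have $C^3$ boundary. The following two theorems are special cases of the results in section \ref{statement}.

\begin{thm}\label{intro1}
Let $\Omega$ be simply connected, $R\ge1$ and $\eps>0$. There is $N_0$ with the following property. If $N\ge N_0$ and $\max|\Gamma_j|\le R\min|\Gamma_j|$, then at every critical point the Hessian of $H_\Omega$ has at least $N$ negative and at least $(1-\eps)N$ positive eigenvalues.
\end{thm}

So the index that Kuhl expects for his min--max solutions is, to leading order, the only possible one. In particular a given domain holds only boundedly many vortices of comparable strengths at an extremum of the energy. This last statement remains true if $\Omega$ has holes. For convex domains we can say how many.

\begin{thm}\label{intro2}
Let $N_*(\Omega)$ be the largest $N$ such that $H_\Omega$ has a local extremum for some $\Gamma\in\{-1,1\}^N$. There are absolute constants $c,C>0$ such that for every convex $\Omega$
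\[
c\,\frac{\diam\Omega}{\operatorname{inradius}\Omega}\le N_*(\Omega)\le C\,\frac{\diam\Omega}{\operatorname{inradius}\Omega}.
\]
\end{thm}

There are two difficulties. First, the diagonal entries of the Hessian contain the strain of the flow at the vortices, about which we know nothing. We therefore prove an index estimate that holds for an \emph{arbitrary} diagonal. It concerns many points in a compact part of a disc, and it rests on the fact that certain Wronskians have only double poles, whatever their size.

Second, the boundary is stabilising, and as $N$ grows all vortices may approach it. We must show that most vortices still have many neighbours at distances comparable to their distance from $\partial\Omega$. This is where the equilibrium equations enter. They imply that the number of occupied regions is controlled by the integral of the fluid speed over $\partial\Omega$. In a simply connected domain a Pohozaev identity shows that this integral is only $O(\sqrt N)$.

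Three limitations should be stated. The $o(N)$ comes from compactness arguments and has no explicit rate. A saddle point of a Hamiltonian need not be dynamically unstable, and we prove linear instability only in the situations of theorems \ref{rows} and \ref{positive}. These include the equilibria of \cite{dkm} and, in simply connected domains, the rows of \cite{bpw}, for all large $N$. Finally, we do not decide whether an equilibrium with $\Gamma_j=(-1)^j$ exists for all $N$ in all domains. Equilibria with comparable vorticities do exist, see remark \ref{existence}.

Section \ref{statement} contains the precise statements. In section \ref{prelim} we compute the Hessian and localise it to discs. Section \ref{hessian} proves the main inequality, and section \ref{applications} derives the other results.

\section{Statement of results}\label{statement}
\subsection{Hypotheses and basic notation}
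\begin{assumption}
$\Omega\subset\IC$ is a bounded domain with $C^3$ boundary, and $G$ is its Dirichlet Green's function. In a simply connected domain this is also the hydrodynamic Green's function.
\end{assumption}

\begin{definition}[Basic notation]
We write $d=\dist(\cdot,\partial\Omega)$ and denote the outer unit normal by $\nu$. The aspect ratio of $\Omega$ is $L=\diam\Omega/\max_\Omega d$. For $\Gamma\in(\IR\setminus\{0\})^N$ put
\[
|\Gamma|^2=\sum_j\Gamma_j^2,\qquad \Gamma_{\min}=\min_j|\Gamma_j|,\qquad\Gamma_{\max}=\max_j|\Gamma_j|.
\]
The stream function of $z\in\CF_N\Omega$ is $\psi=\sum_j\Gamma_jG(\cdot,z_j)$. The unit disc is $\ID$. If $D$ is an open disc of radius $\varrho$, then $rD$ is the concentric closed disc of radius $r\varrho$.
\end{definition}

\begin{definition}[Defect]
Let $m^+(z)$, $m^0(z)$ and $m^-(z)$ be the numbers of positive, zero and negative eigenvalues of $\Dif^2H_\Omega(z)$. The \emph{defect} of $z$ is $\df(z)=N-m^+(z)$. An equilibrium is \emph{linearly unstable} if the linearisation of \eqref{system} has an eigenvalue with positive real part.
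\end{definition}

We always have $m^-\ge N$, see lemma \ref{form}. Therefore
\begin{equation}\label{defect}
N\le m^-(z)\le m^-(z)+m^0(z)=N+\df(z),
\end{equation}
and a bound for the defect controls both the Morse index and the nullity. At a local maximum $\df(z)=N$.

\subsection{Main results}
The central result bounds the defect by the speed of the flow along the boundary. There is no assumption on the vorticities.

\begin{thm}\label{main}
For every $\eps>0$ there is $C=C(\Omega,\eps)$ such that for all $N$, all $\Gamma$ and every critical point $z$ of $H_\Omega$
\[
\df(z)\le\eps N+\frac{C}{\Gamma_{\min}}\int_{\partial\Omega}|\nabla\psi|\,\dif s.
\]
If $\Omega$ is convex, $C$ depends only on $\eps$.
\end{thm}

\begin{thm}\label{simply}
Let $\Omega$ be simply connected. For every $\eps>0$ there is $C=C(\Omega,\eps)$ such that every critical point satisfies
\[
\df(z)\le\eps N+C\,\frac{|\Gamma|}{\Gamma_{\min}}.
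\]
If $\Omega$ is convex, one can take $C=C(\eps)\sqrt L$.
\end{thm}

Thus $\df(z)=o(N)$ as soon as $\Gamma_{\max}/\Gamma_{\min}=o(\sqrt N)$. This contains theorem \ref{intro1}. For symmetric rows it has a dynamical consequence.

\begin{thm}\label{rows}
Let $\Omega$ be symmetric with respect to $\IR$, and let $z$ be a local maximum of the restriction of $H_\Omega$ to $\CF_N\Omega\cap\IR^N$. Then $z$ is an equilibrium whose linearisation has at least $N-2\df(z)$ positive real eigenvalues. If $\Omega$ is simply connected and $\Gamma_j=(-1)^j$, this number is $N-o(N)$.
\end{thm}

The next result contains theorem \ref{intro2}, because for $N=1$ there is always a maximum.

\begin{thm}\label{convex}
There are absolute constants $c,C>0$ such that the following holds in every convex domain.
\begin{enumerate}
\item[(i)] If $H_\Omega$ has a local extremum, then $N\le CL\,(\Gamma_{\max}/\Gamma_{\min})^2$.
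\item[(ii)] If $N\le cL$ and $\Gamma_j=(-1)^j$, then $H_\Omega$ has a local maximum.
\end{enumerate}
\end{thm}

Some dependence on the vorticities is needed in (i). This follows by Miller's construction \cite{miller}.

\begin{prop}\label{example}
There is a smooth convex domain in which, for every $N$ and all sufficiently small $\eps>0$, the function $H_\Omega$ with $\Gamma=(1,-\eps,\dots,-\eps)$ has a local maximum.
\end{prop}

The last two results hold in domains of any connectivity.

\begin{thm}\label{multiply}
For every $R\ge1$ there are $c>0$ and $N_0$, depending on $\Omega$ and $R$, such that $m^+(z)\ge cN$ at every critical point with $N\ge N_0$ and $\Gamma_{\max}\le R\,\Gamma_{\min}$. In particular $H_\Omega$ then has no local extremum.
\end{thm}

\begin{thm}\label{positive}
Let all $\Gamma_j$ be positive and let $z$ be a critical point. Then $\df(z)\le\eps N+C(\Omega,\eps)$ for every $\eps>0$. Moreover, there is $C_0=C_0(\Omega)$ such that $z$ is linearly unstable whenever $\big(\sum_j\Gamma_j\big)^2\ge C_0\sum_j\Gamma_j^2$.
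\end{thm}

\section{Preliminaries}\label{prelim}
\subsection{Preliminary results}
We use the following classical facts.
\begin{enumerate}
\item[(F1)] Hardy's inequality $\int_\Omega u^2d^{-2}\le C_1\int_\Omega|\nabla u|^2$ holds for $u\in H^1_0(\Omega)$, with $C_1=4$ if $\Omega$ is convex \cite{mmp}.
\item[(F2)] There is a continuous superharmonic function $\tau$ with $d\le\tau\le C_2d$. By Hopf's lemma a multiple of the torsion function will do. If $\Omega$ is convex, then $d$ is concave and we take $\tau=d$, $C_2=1$.
\item[(F3)] For a component $\Sigma$ of $\partial\Omega$, let $\Phi=\Phi_\Sigma$ map the component of $(\IC\cup\{\infty\})\setminus\Sigma$ containing $\Omega$ conformally onto $\ID$. By the Kellogg--Warschawski theorem \cite{pommerenke}, $\Phi\in C^2(\overline\Omega)$ and $\Phi'\ne0$ on $\overline\Omega$. The holomorphic vector field $v_\Sigma=\Phi/\Phi'$ has a bounded derivative, and $\spr{v_\Sigma,\nu}=1/|\Phi'|$ on $\Sigma$. We fix $t_0\in(0,1)$ with $\{t_0\le|w|<1\}\subset\Phi_\Sigma(\Omega)$ for all $\Sigma$.
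\item[(F4)] Near $\partial\Omega$ one has $2\pi\nabla h=\nabla d/d+O(1)$, see \cite{bpw,kuhl}. If $\Omega$ is convex, then $h$ is concave \cite{cf}.
\end{enumerate}

The function $\psi_j=\psi+\frac{\Gamma_j}{2\pi}\ln|\cdot-z_j|$ is harmonic near $z_j$, and $\nabla_{z_j}H_\Omega=2\Gamma_j\nabla\psi_j(z_j)$. Put
\[
W=-4\pi\frac{\partial\psi}{\partial w},\qquad\text{so that}\quad|W|=2\pi|\nabla\psi|.
\]
This function is meromorphic in $\Omega$, with simple poles of residue $\Gamma_j$ at the vortices. Near $z_j$,
\begin{equation}\label{square}
W(w)^2=\frac{\Gamma_j^2}{(w-z_j)^2}-4\pi\,\frac{\partial H_\Omega/\partial z_j}{w-z_j}+O(1).
\end{equation}
At a critical point, $vW^2$ therefore has residue $\Gamma_j^2v'(z_j)$ for every holomorphic $v$. On $\partial\Omega$ we have $W^2=|W|^2\bar\nu^2$ and $\dif w=i\nu\,\dif s$, hence
\begin{equation}\label{wall}
\Re\Big(\frac1i\,vW^2\,\dif w\Big)=\spr{v,\nu}|W|^2\,\dif s.
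\end{equation}

We say that a matrix $A$ is \emph{adapted} to distinct points $z_j$ if $A_{ij}=(z_i-z_j)^{-2}$ for $i\ne j$. Its diagonal entries are arbitrary complex numbers.

\begin{lemma}\label{form}
For $z\in\CF_N\Omega$ there is an adapted matrix $A$ such that, with $\xi_j=\Gamma_j\zeta_j$,
\begin{equation}\label{q}
\pi\,\Dif^2H_\Omega(z)[\zeta,\zeta]=q_\Omega(\xi):=-\Re\,\xi^TA\xi+2\pi\sum_{i,j}\Dif_1\Dif_2g(z_i,z_j)[\xi_i,\xi_j].
\end{equation}
Moreover $m^-(z)\ge N$.
\end{lemma}
\begin{proof}
The terms in which one argument of $G$ or $g$ is differentiated twice add up to $2\sum_j\Gamma_j\Dif^2\psi_j(z_j)[\zeta_j,\zeta_j]$. Since $\psi_j$ is harmonic, this equals $-\frac1\pi\Re\sum_jA_{jj}\xi_j^2$ for suitable $A_{jj}$. The mixed terms give the rest of \eqref{q}, because $\Dif_1\Dif_2\ln|x-y|\,[\xi,\eta]=\Re\big(\xi\eta(x-y)^{-2}\big)$.

The last claim is the observation of \cite{fg}. By Schiffer's formula, $K_\Omega=-4\partial_x\partial_{\bar y}g$ is the Bergman kernel, so
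\[
q_\Omega(\xi)+q_\Omega(i\xi)=-2\pi\sum_{j,k}K_\Omega(z_j,z_k)\xi_j\bar\xi_k<0\qquad\text{for }\xi\ne0.
\]
A real subspace $V$ on which $q_\Omega\ge0$ thus satisfies $V\cap iV=\{0\}$ and has dimension at most $N$.
\end{proof}

\subsection{A general localisation argument}
Let $D\subset\Omega$ be a disc and $I$ a set of indices with $z_j\in D$ for $j\in I$. We define $q_D$ on $\IC^I$ by \eqref{q}, using the submatrix $(A_{ij})_{i,j\in I}$ and the regular part of the Green's function of $D$. For the unit disc this regular part is $\frac1{2\pi}\ln|1-x\bar y|$, and we get
\begin{equation}\label{qdisc}
q_\ID(\xi)=-\Re\,\xi^TA\xi-b(\xi),\qquad b(\xi)=\sum_{i,j}\frac{\xi_i\bar\xi_j}{(1-z_i\bar z_j)^2}.
\end{equation}
After a translation and a dilation, every $q_D$ is a positive multiple of such a form with an adapted matrix.

The next lemma is a comparison of the kind introduced by Nehari \cite{nehari}.

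\begin{lemma}\label{localise}
Let $D_1,\dots,D_p\subset\Omega$ be disjoint open discs, and let $z_j\in D_k$ for $j\in I_k$. If $\xi$ vanishes outside $\bigcup_kI_k$, then $q_\Omega(\xi)\ge\sum_kq_{D_k}(\xi|_{I_k})$. Hence $m^+(z)$ is at least the total number of positive eigenvalues of the forms $q_{D_k}$.
\end{lemma}
\begin{proof}
Let $G'$ be the Green's function of $\Omega'=\bigcup_kD_k$. It vanishes for points in different discs, and $G-G'$ is harmonic in each variable on $\Omega'\times\Omega'$. Let $\chi$ be a radial mollifier with small support, and put $f=\sum_j\spr{\xi_j,\nabla\chi(\cdot-z_j)}$. By the mean value property,
\[
q_\Omega(\xi)-\sum_kq_{D_k}(\xi|_{I_k})=2\pi\sum_{i,j}\Dif_1\Dif_2(G-G')(z_i,z_j)[\xi_i,\xi_j]=2\pi\iint(G-G')\,f\otimes f.
\]
Now $\iint G\,f\otimes f$ is the maximum of $2\int fu-\int|\nabla u|^2$ over $H^1_0(\Omega)$, and $\iint G'f\otimes f$ is the maximum over the smaller space $H^1_0(\Omega')$.
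\end{proof}

\begin{lemma}\label{cover}
For $\eps\in(0,1)$ there are $r,\kappa\in(0,1)$, depending only on $\eps$, with the following property. For every finite set $Z\subset\Omega$ there are disjoint open discs $D_1,\dots,D_p\subset\Omega$ with radii $\varrho_k$ such that
\begin{equation}\label{discs}
\varrho_k\le d\le\varrho_k/\kappa\ \text{ on }D_k,\qquad Z\cap rD_k\ne\emptyset,
\end{equation}
and $\bigcup_krD_k$ contains at least $(1-\eps)|Z|$ points of $Z$.
\end{lemma}
\begin{proof}
By Vitali's theorem there are $r<1$ and finitely many disjoint open discs $D$ in the unit square such that the discs $rD$ have total area at least $1-\eps/2$. Let $\mathcal D$ be the $\IZ^2$--periodic extension of this family, and put $\eta=2^{\eps/4}-1$. Choose $t\in[0,1)$ and $a\in[0,1)^2$ independently and uniformly at random. For each $l\in\IZ$ keep those discs of $\eta2^l(\mathcal D+a)$ that lie in the layer
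\[
\Omega_l=\{x\in\Omega:2^{l+t}<d(x)<2^{l+1+t}\}.
\]
The discs kept are disjoint and satisfy the first condition in \eqref{discs} with some $\kappa=\kappa(\eps)$.

Fix $x\in Z$. With probability $1-\eps/2$ the distance of $\log_2d(x)-t$ from $\IZ$ exceeds $\eps/4$. In this case there is $l$ such that $\Omega_l$ contains the disc of radius $\eta2^l$ about $x$. Given such a $t$, with probability at least $1-\eps/2$ we have $x\in rD$ for a disc $D$ of $\eta2^l(\mathcal D+a)$, and this disc is kept. So the expected number of covered points is at least $(1-\eps)|Z|$. Choose $(t,a)$ for which this number is reached, and discard the discs with $Z\cap rD=\emptyset$.
\end{proof}

\section{The Hessian of \texorpdfstring{$H_\Omega$}{H}}\label{hessian}
In this section we prove theorem \ref{main}. We show that a disc containing many vortices contributes almost one positive eigenvalue per vortex. We then show that an equilibrium occupies few discs.

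\subsection{Many vortices in one disc}
\begin{prop}\label{local}
For $r,\eps\in(0,1)$ there is $n_0$ with the following property. For any distinct points $z_1,\dots,z_n\in r\ID$ and any adapted matrix $A$, the form \eqref{qdisc} has at least $(1-\eps)n-n_0$ positive eigenvalues.
\end{prop}

The proof is modelled on the classical Pl\"ucker count of the ramification points of a linear system.

\begin{proof}
Suppose not. Then there is a sequence of examples with $n\to\infty$ and fewer than $(1-\eps)n$ positive eigenvalues. All constants below depend only on $r$ and $\eps$.

\medskip\noindent\emph{Step 1: a space of meromorphic functions.}
With $\mu_m(\xi)=\sum_j\xi_jz_j^m$ we have
\[
b(\xi)=\sum_{m\ge0}(m+1)|\mu_m(\xi)|^2,
\]
so $b$ is positive definite. By Takagi's factorisation of complex symmetric matrices, there is a $b$--orthonormal basis $e_1,\dots,e_n$ with $e_k^TAe_l=\sigma_k\delta_{kl}$ and $\sigma_k\ge0$. Then
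\[
q_\ID\Big(\sum_kt_ke_k\Big)=\sum_k(\sigma_k-1)(\Im t_k)^2-\sum_k(\sigma_k+1)(\Re t_k)^2.
\]
Hence the complex span $E$ of the $e_k$ with $\sigma_k\le1$ has dimension greater than $\eps n$.

For $\xi\in E$ the functional $\eta\mapsto-\eta^TA\xi$ has $b$--norm at most $b(\xi)^{1/2}$. It is therefore the $b$--inner product with a vector $\xi'$ satisfying $b(\xi')\le b(\xi)$. Define
\begin{align*}
f_\xi(w)&=\sum_j\frac{\overline{\xi_j'}}{(1-w\bar z_j)^2}=\sum_{m\ge0}(m+1)\overline{\mu_m(\xi')}\,w^m,\\
p_\xi(w)&=\sum_j\frac{\xi_j}{(w-z_j)^2}=\sum_{m\ge0}(m+1)\mu_m(\xi)\,w^{-m-2}.
\end{align*}
The two series converge for $|w|<1$ and for $|w|>r$, respectively. Both functions depend complex linearly on $\xi\in E$, and
\begin{equation}\label{f}
f_\xi(z_j)=-(A\xi)_j,\qquad|f_\xi(w)|\le\frac{b(\xi)^{1/2}}{1-|w|^2}.
\end{equation}
Since $A$ is adapted, the sum $\phi_\xi=p_\xi+f_\xi$ satisfies
\begin{equation}\label{gap}
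\phi_\xi(w)=\xi_j\Big(\frac1{(w-z_j)^2}-A_{jj}\Big)+O(w-z_j)\qquad\text{near }z_j.
\end{equation}

\medskip\noindent\emph{Step 2: Wronskians have at most double poles.}
Let $\xi^1,\dots,\xi^k\in E$ be linearly independent, and let $\Wr$ be the Wronskian of $\phi_{\xi^1},\dots,\phi_{\xi^k}$. Fix $j$. A change of basis multiplies $\Wr$ by a nonzero constant, so we may assume $\xi^l_j=0$ for $l\ge2$. By \eqref{gap} the corresponding functions vanish at $z_j$. After a further change of basis their orders there are strictly increasing, so that $\phi_{\xi^l}$ has order at least $l-1$. The order of $\Wr$ at $z_j$ is thus at least
\[
-2+\sum_{l=2}^k(l-1)-\sum_{a=0}^{k-1}a=-2.
\]
Hence $\Wr(w)\prod_j(w-z_j)^2$ is holomorphic in $\ID$, for every $k$.

\medskip\noindent\emph{Step 3: on a large subspace the Wronskians are exponentially small.}
Fix radii $r<\rho_0<\rho<\rho_1<\rho_2<1$, and put $\theta=\rho/\rho_1$ and $M=\lceil\eps n/3\rceil$. For large $n$ there is a subspace $E'\subset E$ of dimension $M$ on which $\mu_0,\dots,\mu_{M-1}$ vanish. On $E'$ we use the Hilbert norm
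\[
\|\xi\|^2=\frac1{2\pi}\int_0^{2\pi}|p_\xi(\rho e^{it})|^2\,\dif t=\sum_{m\ge M}(m+1)^2|\mu_m(\xi)|^2\rho^{-2m-4}.
\]
Then $b(\xi)\le\rho^{2M}\|\xi\|^2$, and \eqref{f} gives
\begin{equation}\label{fsmall}
|f_\xi(w)|\le\frac{\theta^M\|\xi\|}{1-|w|^2}.
\end{equation}
By the Cauchy--Schwarz inequality we also have $|p_\xi(w)|\le C\theta^M\|\xi\|$ for $|w|\ge\rho_1$. For $\xi^1,\dots,\xi^k\in E'$, Cauchy's estimates now yield $|\Wr|\le C(k)\theta^{kM}\prod_l\|\xi^l\|$ on the circle $|w|=\rho_2$. By step 2 and the maximum principle,
\[
|\Wr(w)|\le C(k)\,\theta^{kM}\Big(\frac2{\rho_0-r}\Big)^{2n}\prod_l\|\xi^l\|\qquad\text{for }\rho_0\le|w|\le\rho_2.
\]
We fix $k$, independently of $n$, so large that this implies
\begin{equation}\label{small}
|\Wr(w)|\le C\,2^{-n}\prod_l\|\xi^l\|\qquad\text{for }\rho_0\le|w|\le\rho_2.
\end{equation}

\medskip\noindent\emph{Step 4: rescaling by $n$.}
The product
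\[
B(w)=\prod_j\Big(\frac{\rho(w-z_j)}{\rho^2-\bar z_jw}\Big)^2
\]
has modulus one on $|w|=\rho$, and $|B(w)|\ge e^{-Cn(\rho-|w|)}$ for $\rho_0\le|w|\le\rho$. The function $Bp_\xi$ is holomorphic in $|w|\le\rho$. So the quadratic mean of $p_\xi$ on $|w|=t$ is at most $e^{Cn(\rho-t)}\|\xi\|$ for $\rho_0\le t\le\rho$. For $t\ge\rho$ it is at most $\|\xi\|$.

For an angle $\vartheta$ to be chosen, put
\[
w(s)=\rho e^{i(\vartheta+s/n)},\qquad\tilde p_\xi(s)=n^{-1/2}p_\xi(w(s)).
\]
For bounded $y$ and large $n$ we then have $\int_{-\pi n}^{\pi n}|\tilde p_\xi(x+iy)|^2\,\dif x\le2\pi e^{C|y|}\|\xi\|^2$, with equality for $y=0$. By the mean value inequality, the functions $\tilde p_\xi$ with $\|\xi\|\le1$ are bounded on compact subsets of $\IC$, uniformly in $\vartheta$ and in large $n$.

Let $\eta^1,\dots,\eta^M$ be an orthonormal basis of $E'$ and put
\[
\CK_n(s,s')=\sum_{m=1}^M\tilde p_{\eta^m}(s)\overline{\tilde p_{\eta^m}(s')}.
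\]
These kernels are locally uniformly bounded, because $\CK_n(s,s)=\sup_{\|\xi\|\le1}|\tilde p_\xi(s)|^2$. On $L^2(-\pi n,\pi n)$ the kernel $\CK_n$ defines $2\pi$ times an orthogonal projection. With $T=3\pi k/\eps$, it therefore defines a positive operator of norm at most $2\pi$ on $L^2(-T,T)$. The average over $\vartheta$ of the trace $\int_{-T}^T\CK_n(s,s)\,\dif s$ is $2TM/n\ge2\pi k$. We choose $\vartheta=\vartheta_n$ so that the trace is at least $2\pi k$.

By Montel's theorem a subsequence of the $\CK_n$ converges locally uniformly to a kernel $\CK$ that is entire in its first variable. On $L^2(-T,T)$ the limit has norm at most $2\pi$ and trace at least $2\pi k$. Its rank is thus at least $k$, and there are $s_1,\dots,s_k\in[-T,T]$ for which the functions $\CK(\cdot,s_l)$ are linearly independent.

Put $\xi^l=\sum_m\overline{\tilde p_{\eta^m}(s_l)}\,\eta^m\in E'$. Then $\tilde p_{\xi^l}=\CK_n(\cdot,s_l)$ and $\|\xi^l\|^2=\CK_n(s_l,s_l)\le C$. By \eqref{fsmall}, the functions $n^{-1/2}\phi_{\xi^l}(w(s))$ converge locally uniformly to $\CK(s,s_l)$. Their Wronskian with respect to $s$ is
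\[
n^{-k/2}\,w'(s)^{k(k-1)/2}\,\Wr(w(s)),
\]
which tends to zero by \eqref{small}. So the linearly independent entire functions $\CK(\cdot,s_l)$ have identically vanishing Wronskian. This is impossible.
\end{proof}

\subsection{The number of occupied discs}
So far $z$ did not have to be a critical point. Criticality is used in the next lemma, through the fact that the leading coefficients in \eqref{square} are positive whatever the signs of the vortices.

\begin{lemma}\label{cost}
For $r\in(0,1)$ and $T>0$ there is $c>0$ with the following property. Let $\beta$ be holomorphic in $\ID$ with $|\beta|\le1$ and $\max_{r\ID}|\beta|\ge e^{-T}$, and let $\beta$ have a zero in $r\ID$. Let $V$ be meromorphic in $\ID$ with poles exactly at the zeros $a$ of $\beta$, where $V(s)^2=\lambda_a(s-a)^{-2}+O(1)$ with real $\lambda_a\ge1$. Then
\[
\int_\ID|V\beta|\,|\beta'|^2\ge c.
\]
\end{lemma}
\begin{proof}
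Suppose that the integrals tend to zero along a sequence $(\beta_n,V_n)$. We may assume that $\beta_n\to\beta$ locally uniformly. The limit has a zero and does not vanish identically, so it is not constant. Choose a closed annulus centred at $0$ and contained in $\{r<|s|<1\}$ on which $\beta\beta'\ne0$. For large $n$ the $V_n$ are holomorphic on this annulus, and they tend to zero in $L^1$ there. So they tend to zero uniformly on its middle circle. But the integral over this circle is
\[
\frac1{2\pi i}\oint sV_n(s)^2\,\dif s=\sum_a\lambda_a\ge1,
\]
the sum being taken over the enclosed poles. This is a contradiction.
\end{proof}

\begin{prop}\label{count}
For $r,\kappa,\eps'\in(0,1)$ there is $C$, depending only on these numbers and on $C_1,C_2$, with the following property. If $z$ is a critical point and $D_1,\dots,D_p$ are disjoint discs satisfying \eqref{discs} for $Z=\{z_1,\dots,z_N\}$, then
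\[
p\le\eps'N+\frac C{\Gamma_{\min}}\int_{\partial\Omega}|W|\,\dif s.
\]
\end{prop}
\begin{proof}
Let $u=2\pi\sum_jG(\cdot,z_j)$ and $T>0$. The truncation $u_T=\min\{u,T\}$ lies in $H^1_0(\Omega)$ and equals $T$ near each vortex, so
\[
\int_\Omega|\nabla u_T|^2=\int_\Omega\spr{\nabla u,\nabla u_T}=2\pi NT.
\]
If $u\ge T$ on all of $rD_k$, then $\int_{D_k}u_T^2d^{-2}\ge\pi r^2\kappa^2T^2$. By (F1) there are at most $2C_1N/(r^2\kappa^2T)$ such discs. We fix $T$ so that this number equals $\eps'N$, and we call the other discs \emph{good}.

To count the good discs we use the exponential weight known from Uchiyama's proof of the Carleson embedding theorem. Put
\[
F=|W|\exp\big(-u+e^{-2u}\big).
\]
On any disc in $\Omega$ we can write $e^{-u}=|\beta|$, where $\beta$ is holomorphic, $|\beta|\le1$, and $\beta$ has simple zeros exactly at the vortices. Then $W\beta$ is holomorphic and $F=|W\beta|e^{|\beta|^2}$. Hence $F$ is continuous on $\overline\Omega$ and subharmonic. From $\Delta F\ge F\Delta\ln F$ away from the zeros of $F$ we get
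\[
\Delta F\ge4|W\beta|\,|\beta'|^2
\]
in the sense of measures.

Let $D_k$ be a good disc with centre $a_k$. By \eqref{square}, lemma \ref{cost} applies to the functions $\beta(a_k+\varrho_ks)$ and $V(s)=\varrho_kW(a_k+\varrho_ks)/\Gamma_{\min}$. Since $\tau\ge\varrho_k$ on $D_k$, we obtain
\begin{equation}\label{lower}
\int_{D_k}\tau\,\Delta F\ge4\varrho_k\int_{D_k}|W\beta|\,|\beta'|^2\ge4c\,\Gamma_{\min}.
\end{equation}

It remains to bound the integral over $\Omega$. Let $P$ be the Poisson kernel. On $\partial\Omega$ we have $F=e|W|$, so the Riesz decomposition and $F\ge0$ give
\[
\int_\Omega G(x,\cdot)\,\Delta F\le e\int_{\partial\Omega}P(x,\cdot)\,|W|\,\dif s\qquad\text{for }x\in\Omega.
\]
The function $\tau$ is the Green potential of the positive measure $\mu=-\Delta\tau$. For $y\in\partial\Omega$, Fatou's lemma shows that
\[
\int_\Omega P(x,y)\,\dif\mu(x)\le\liminf_{t\downarrow0}\frac{\tau(y-t\nu)}t\le C_2.
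\]
Integrating the previous inequality with respect to $\mu$, we find $\int_\Omega\tau\,\Delta F\le eC_2\int_{\partial\Omega}|W|\,\dif s$. Together with \eqref{lower} this bounds the number of good discs.
\end{proof}

\subsection{Proof of theorem \ref{main}}
Let $\eps\in(0,1)$. Apply lemma \ref{cover} to $Z=\{z_1,\dots,z_N\}$ and put $I_k=\{j:z_j\in rD_k\}$. Let $n_0\ge1$ be the number given by proposition \ref{local} for $r$ and $\eps$. By lemma \ref{localise},
\begin{equation}\label{sum}
m^+(z)\ge\sum_{k=1}^p\big((1-\eps)|I_k|-n_0\big)\ge(1-2\eps)|Z|-n_0p.
\end{equation}
Proposition \ref{count} with $\eps'=\eps/n_0$ gives
\[
\df(z)\le3\eps N+\frac C{\Gamma_{\min}}\int_{\partial\Omega}|W|\,\dif s.
\]
The constant depends only on $\eps$, $C_1$ and $C_2$, and the last two are absolute for convex domains. Replacing $\eps$ by $\eps/3$ finishes the proof.\qed

\medskip
For vortices away from the boundary, proposition \ref{count} is not needed.

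\begin{lemma}\label{interior}
Let $N_\delta$ be the number of vortices with $d(z_j)\ge\delta$. For all $\eps,\delta>0$, all $\Gamma$ and all $z\in\CF_N\Omega$ we have $m^+(z)\ge(1-\eps)N_\delta-C(\Omega,\eps,\delta)$.
\end{lemma}
\begin{proof}
Use \eqref{sum} with $\eps/2$ in place of $\eps$ and with $Z=\{z_j:d(z_j)\ge\delta\}$. The discs are disjoint and have radii at least $\kappa\delta$, so $p\le|\Omega|/(\pi\kappa^2\delta^2)$.
\end{proof}

\section{Stable and unstable equilibria}\label{applications}
\subsection{The simply connected case}
\begin{proof}[Proof of theorem \ref{simply}]
Let $v\in C^1(\overline\Omega)$ be holomorphic in $\Omega$. At a critical point, \eqref{square}, \eqref{wall} and the residue theorem give the Pohozaev identity
\[
\int_{\partial\Omega}\spr{v,\nu}|W|^2\,\dif s=2\pi\sum_j\Gamma_j^2\,\Re v'(z_j).
\]
With $v=v_{\partial\Omega}$ from (F3) we get $\int_{\partial\Omega}|W|^2\,\dif s\le C|\Gamma|^2$, hence $\int_{\partial\Omega}|W|\,\dif s\le C|\Gamma|$.

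If $\Omega$ is convex, take instead $v(w)=w-a$, where $a$ is the centre of a largest inscribed disc. Then $\spr{v,\nu}\ge\max d$. The perimeter is at most $\pi\diam\Omega$, so
\[
\Big(\int_{\partial\Omega}|W|\,\dif s\Big)^2\le2\pi^2L\,|\Gamma|^2.
\]
In both cases the claim follows from theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of theorem \ref{rows}]
Since $H_\Omega(\bar z)=H_\Omega(z)$, the point $z$ is critical and the mixed derivatives $\Dif_x\Dif_yH_\Omega(z)$ vanish. The matrix $P=-\Dif_x^2H_\Omega(z)$ is positive semidefinite, so $Q=\Dif_y^2H_\Omega(z)$ has $N-\df(z)$ positive eigenvalues. By \eqref{defect}, $\dim\ker P\le\df(z)$.

Regard $\Gamma$ as a diagonal matrix. The linearised system $\Gamma\dot x=Qy$, $\Gamma\dot y=Px$ has the characteristic polynomial
\[
\det\big(\lambda^2-\Gamma^{-1}Q\Gamma^{-1}P\big)=\det\big(\lambda^2-P^{1/2}\Gamma^{-1}Q\Gamma^{-1}P^{1/2}\big).
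\]
The symmetric matrix on the right has as many positive eigenvalues as the restriction of the form $Q$ to the range of $\Gamma^{-1}P^{1/2}$. This range has codimension at most $\df(z)$, so there are at least $N-2\df(z)$ of them. Each gives a positive root $\lambda$. The last claim follows from theorem \ref{simply}.
\end{proof}

\subsection{The convex case}
\begin{proof}[Proof of theorem \ref{convex}]
(i) By lemma \ref{form} a local extremum is a maximum, so its defect is $N$. Theorem \ref{simply} with $\eps=\frac12$ gives $N\le C\sqrt{LN}\,\Gamma_{\max}/\Gamma_{\min}$.

(ii) We may assume $N\ge2$. Let $\rho=e^{2\pi h}$ be the conformal radius, and rescale so that $\max\rho=\rho(a)=1$. Since $d\le\rho\le4d$, the inradius lies in $[\frac14,1]$, and $\diam\Omega\ge L/4$. By Blaschke's theorem the width of a planar convex set is at most three times its inradius. So we may assume $\Omega\subset\{0<y<3\}$.

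Put $\CG=2\pi G$. Then $\CG=\ln\coth\ell$, where $\ell$ is the distance in the hyperbolic metric $|\dif w|/\rho$. As $\rho\le1$, we have
\begin{equation}\label{decay}
2e^{-2\ell(w,w')}\le\CG(w,w')\le3e^{-2|w-w'|}\qquad\text{if }|w-w'|\ge1.
\end{equation}

Let $\lambda\ge1$ be a large absolute constant, to be fixed below. Put $\delta=e^{-4\lambda}$ and $c=\delta/(144\lambda)$. Choose $a'\in\overline\Omega$ with $|a'-a|\ge L/8$. Since $(1-t)\Omega+ta'\subset\Omega$ for $0\le t<1$, we have $\rho\ge1-\delta$ on the segment $S$ from $a$ to $a+\delta(a'-a)$. If $N\le cL$, then $L\ge48$, and the projection of $S$ to the real axis has length at least
\[
\delta(L/8-3)\ge\delta L/16\ge9\lambda N.
\]

Consider the nonempty set $X=\{z\in\Omega^N:x_{j+1}-x_j\ge\lambda\text{ for all }j<N\}$. On it
\[
2\pi H_\Omega(z)=\sum_j\ln\rho(z_j)+2\sum_{i<j}(-1)^{i+j}\CG(z_i,z_j).
\]
The second sum is bounded on $X$, and $\ln\rho\to-\infty$ at $\partial\Omega$. So $H_\Omega$ attains its maximum over $X$ at some point $z$. We show that no constraint is active there.

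Fix $j<N$ and remove $z_j$ and $z_{j+1}$. The abscissae of the remaining points leave a gap of length at least $9\lambda$ in the projection of $S$. Insert two points of $S$ whose abscissae lie in this gap, at distance at least $3\lambda$ from each other and from its ends. Renumbering from left to right gives a new point of $X$. Each old index changes by $0$ or $\pm2$, so each old vortex keeps its sign.

By \eqref{decay}, the terms of $2\pi H_\Omega$ involving the new points add up to at least $-Ce^{-4\lambda}$, where $C$ denotes absolute constants independent of $\lambda$. Among the removed terms, positive ones occur only for indices differing by at least two. So the removed terms add up to at most
\[
\ln\rho(z_j)+\ln\rho(z_{j+1})-2\CG(z_j,z_{j+1})+Ce^{-4\lambda}.
\]
The maximality of $z$ therefore implies
\[
|\ln\rho(z_j)|+|\ln\rho(z_{j+1})|+2\CG(z_j,z_{j+1})\le Ce^{-4\lambda}.
\]
For large $\lambda$ this gives $\rho\ge\frac34$ at both points, and by (F4) on the segment between them. Hence $\ell(z_j,z_{j+1})\le\frac43(x_{j+1}-x_j+3)$. The lower bound in \eqref{decay} now yields $x_{j+1}-x_j\ge\frac32\lambda-C$, which exceeds $\lambda$ if $\lambda$ is large. So $z$ is an interior point of $X$, and thus a local maximum of $H_\Omega$.
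\end{proof}

The maximisers found in (ii) form a compact subset of the interior of $X$. By conservation of energy this set is Lyapunov stable for \eqref{system}.

\begin{proof}[Proof of proposition \ref{example}]
Let $\omega$ be a smooth $\pi$--periodic function with small $C^2$ norm and infinitely many strict local maxima in a period. Let $\varphi$ be holomorphic in $\ID$ with $\varphi(0)=0$, such that $\ln|\varphi'|$ is the harmonic extension of $e^{i\vartheta}\mapsto\omega(\vartheta)$. Then $\varphi'$ is even and $\varphi''/\varphi'$ is uniformly small. So $\varphi$ maps $\ID$ conformally onto a smooth convex domain, and
\[
2\pi h(\varphi(w))=\ln(1-|w|^2)+\ln|\varphi'(w)|=2\pi h(0)+Q(w)+o(|w|^2)
\]
with a negative definite quadratic form $Q$. Put $z_1=\varphi(\eps w)$ and $z_j=\varphi\big((1-\eps t_j)e^{i\vartheta_j}\big)$ for $j\ge2$. The explicit Green's function of $\ID$ gives, as $\eps\to0$,
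\[
2\pi H_\Omega(z)=\mathrm{const}(\eps)+\eps^2\Big(Q(w)+\sum_{j\ge2}\big(\ln t_j-2t_j+\omega(\vartheta_j)\big)+o(1)\Big),
\]
locally uniformly for $w\in\IC$, $t_j>0$ and distinct points $e^{i\vartheta_j}$. The limit function has a strict local maximum where $w=0$, $t_j=\frac12$ and the $\vartheta_j\in[0,\pi)$ are distinct strict local maxima of $\omega$. For small $\eps$, $H_\Omega$ has a local maximum nearby.
\end{proof}

\subsection{Domains of arbitrary connectivity}
If $\Omega$ has holes, we apply the residue theorem in a collar of each boundary component.

\begin{lemma}\label{collar}
Every critical point satisfies
\[
\|W\|_{L^2(\partial\Omega)}\le C(\Omega)\Big(|\Gamma|+\sum_j|\Gamma_j|\,d(z_j)\Big).
\]
\end{lemma}
\begin{proof}
Fix a component $\Sigma$ of $\partial\Omega$. For $t_0\le t\le(1+t_0)/2$ let $\Sigma_t=\{|\Phi_\Sigma|=t\}$, and put $t_j=|\Phi_\Sigma(z_j)|$ for $j=1,\dots,N$. If $\Sigma_t$ contains no vortex, we integrate $v_\Sigma W^2$ over the boundary of the region between $\Sigma_t$ and $\Sigma$. By \eqref{square} and \eqref{wall},
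\[
\|W\|_{L^2(\Sigma)}\le C\big(|\Gamma|+\|W\|_{L^2(\Sigma_t)}\big).
\]
The curves $\Sigma_t$ lie in a compact subset of $\Omega$. For $x$ in this set and all $y\in\Omega$ we have $|\nabla_xG(x,y)|\le Cd(y)/|x-y|$. Since $\Phi_\Sigma$ is bi--Lipschitz on $\overline\Omega$, Minkowski's inequality gives
\[
\|W\|_{L^2(\Sigma_t)}\le C\sum_j|\Gamma_j|\,d(z_j)\,|t-t_j|^{-1/2}.
\]
Averaging over $t$ proves the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{multiply}]
Theorem \ref{main} with $\eps=\frac14$ and lemma \ref{collar} give
\[
\df(z)\le\frac N4+C\sqrt N+C\sum_jd(z_j)
\]
with $C=C(\Omega,R)$. Put $\delta=1/(4C)$. Since $\sum_jd(z_j)\le\delta N+N_\delta\diam\Omega$, it follows that
\[
m^+(z)\ge\frac N2-C\sqrt N-C'N_\delta.
\]
Lemma \ref{interior} gives $N_\delta\le2m^+(z)+C''$. Hence $(1+2C')\,m^+(z)\ge N/2-C\sqrt N-C'C''$.
\end{proof}

Vortices of one sign stay away from the boundary, uniformly in $N$. The proof uses reflection in a circle, as in the a priori estimates of \cite{dln}.

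\begin{lemma}\label{away}
There is $\delta=\delta(\Omega)>0$ such that $d(z_j)\ge\delta$ for all $j$ at every critical point with positive vorticities.
\end{lemma}
\begin{proof}
Fix a component $\Sigma$. Put $w_i=\Phi_\Sigma(z_i)$, and let $G^*$ be the Green's function of $\Phi_\Sigma(\Omega)$. Choose $j$ such that $s=|w_j|$ is maximal, and suppose $s^2>t_0$. For $i\ne j$ the function
\[
w\mapsto G^*(s^2/\bar w,w_i)-G^*(w,w_i)
\]
is superharmonic and bounded below in $s<|w|<1$. It is nonnegative on $|w|=1$ and vanishes on $\{|w|=s\}\setminus\{w_i\}$. So it is nonnegative in the annulus, and the radial derivative of $G^*(\cdot,w_i)$ at $w_j$ is at most $0$. By conformal invariance this means $\spr{\nabla_{z_j}G(z_j,z_i),v_\Sigma(z_j)}\le0$.

By (F3) and (F4), $\spr{\nabla h,v_\Sigma}<0$ in a neighbourhood of $\Sigma$ that depends only on $\Omega$. If $z_j$ were in this neighbourhood, we would get $\spr{\nabla_{z_j}H_\Omega,v_\Sigma(z_j)}<0$. Thus $s$ is bounded away from $1$.
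\end{proof}

\begin{proof}[Proof of theorem \ref{positive}]
The bound for the defect follows from lemmata \ref{away} and \ref{interior}. For the instability, write \eqref{q} as
\[
q_\Omega(\xi)=-\Re\,\xi^T\tilde A\xi-\bar\xi^{\,T}\tilde B\xi
\]
with $\tilde A$ symmetric and $\tilde B$ Hermitian. The entries of $\tilde A-A$ and $\tilde B$ are multiples of second derivatives of $g$. By lemma \ref{away} they are bounded in terms of $\Omega$.

System \eqref{system} reads $\Gamma_j\dot z_j=-i\nabla_{z_j}H_\Omega$. In the variables $\eta_j=\Gamma_j^{1/2}\zeta_j$ its linearisation is
\[
\pi\dot\eta=\mathcal L\eta:=i\,\overline{S\eta}+iT\eta,\qquad S=\Gamma^{1/2}\tilde A\Gamma^{1/2},\quad T=\Gamma^{1/2}\tilde B\Gamma^{1/2}.
\]
The complex linear part of $\mathcal L^2$ is $\bar SS-T^2$, and an antilinear map has real trace zero. Normalise $\sum_j\Gamma_j=1$. Then
\[
\operatorname{tr}_\IR\mathcal L^2=2\sum_{i,j}\Gamma_i\Gamma_j\big(|\tilde A_{ij}|^2-|\tilde B_{ij}|^2\big)\ge\sum_{i\ne j}\frac{\Gamma_i\Gamma_j}{|z_i-z_j|^4}-C.
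\]
For $t\in(0,1)$, partition $\Omega$ into at most $C't^{-2}$ sets of diameter at most $t$. We keep only the pairs that lie in the same set and apply the Cauchy--Schwarz inequality to the total vorticities of the sets. This gives
\[
\sum_{i\ne j}\frac{\Gamma_i\Gamma_j}{|z_i-z_j|^4}\ge t^{-4}\Big(\frac{t^2}{C'}-|\Gamma|^2\Big).
\]
Fix $t$ with $2CC't^2<1$, and put $C_0=2C'/t^2$. If $C_0|\Gamma|^2\le1$, then $\operatorname{tr}_\IR\mathcal L^2>0$, so not all eigenvalues of $\mathcal L$ are purely imaginary. The spectrum of a linear Hamiltonian system is symmetric under $\lambda\mapsto-\lambda$, so some eigenvalue has positive real part.
\end{proof}

\begin{remark}\label{existence}
We check that theorems \ref{intro1} and \ref{multiply} are not vacuous in any domain. The existence result \cite[Theorem 1.1]{kuhl} assumes $\sum_{j\in J}\Gamma_j^2>\sum_{i\ne j\in J}|\Gamma_i\Gamma_j|$ for all $J$, which excludes comparable vorticities when $N$ is large. This assumption serves there only to rule out collisions with the boundary, and \eqref{square} does the same.

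Indeed, let $z\to z^*\in\overline\Omega^N$, and let $J=\{j:z_j^*=a\}$ be nonempty, where $a$ lies on a component $\Sigma$ of $\partial\Omega$. Normalise $\Phi=\Phi_\Sigma$ by $\Phi(a)=1$. The field $v=(\Phi^2-1)/(2\Phi')$ is tangent to $\Sigma$, with $v(a)=0$ and $v'(a)=1$. Let $U$ be the intersection of $\Omega$ with a small disc about $a$. By \eqref{wall}, only $\partial U\cap\Omega$ contributes to $\Re\frac1{2\pi i}\oint_{\partial U}vW^2\,\dif w$. There $W$ converges uniformly to the field of the vortices with $z_j^*\in\Omega$, which has no pole in $U$. So this quantity tends to zero, and \eqref{square} gives
\[
|\nabla H_\Omega(z)|\ge c\Big(\sum_{j\in J}|z_j-a|^2\Big)^{-1/2}\qquad\text{near }z^*.
\]
This is the estimate that \cite[Lemma 4.3]{kuhl} provides for interior collisions, so the proof of \cite[Proposition 4.1]{kuhl} for those collisions applies at the boundary as well. Kuhl's linking argument then yields an equilibrium for every $N$ and almost every alternating $\Gamma$ with $1\le|\Gamma_1|\le\dots\le|\Gamma_N|\le R$, for any $R>1$.
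\end{remark}

\end{document}
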